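\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Permanent autoresonance in the Gross--Pitaevskii equation]
{Permanent capture into autoresonance in the Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
{\small
\begin{quote}
\noindent{\bf Abstract.}
The defocusing cubic Schr\"odinger equation with a potential and a chirped excitation is studied on a closed manifold of dimension at most three. We prove that its phase-locked states of growing amplitude are stable in the energy space for all future time, under external, parametric or combined excitation. For a nonnegative external force of size $\eps$ and chirp rate $\alpha$, the solution starting at rest is captured forever if $C\alpha^{3/4}\le\eps\ll1$, and it passes through the resonance with small amplitude if $\eps\le c\alpha^{3/4}$. Between these bounds, stable capture and escape in the primary resonance equation both carry over to the partial differential equation. No integrability, symmetry or nonresonance condition is assumed.
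\end{quote}}

\section*{Introduction}

When the frequency of a weak force is swept slowly through the linear frequency of a nonlinear oscillator, the oscillator can lock to the phase of the force and be carried to a large amplitude. This is autoresonance. Starting from rest, it is observed only if the force exceeds a threshold proportional to $\alpha^{3/4}$, where $\alpha$ is the sweep rate~\cite{FGF99}. The mathematical theory deals mostly with averaged systems of ordinary differential equations~\cite{K08}. In particular, Sultanov~\cite{S18} found the autoresonant modes of such a system under combined external and parametric excitation, and determined their stability with a Lyapunov function; see also~\cite{S21}.

Many applications concern continuous media. Autoresonance for nonlinear Schr\"odinger equations was proposed in~\cite{F98,FS98} and developed for solitons and condensates in~\cite{G13,BSF18}. These works use averaging, formal asymptotics and numerics, and describe the wave by finitely many parameters. They leave open whether the infinitely many other modes, which also gain energy, eventually destroy the locking. The closest rigorous results known to us are the nonlinear adiabatic theorems~\cite{Sp14,GG15,FJ19,BS26}, the last of which also controls the distance to a ground state by the energy. There the time interval is finite and the state being followed is bounded.

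Here we prove that autoresonance occurs in the full Gross--Pitaevskii equation and never ends. Theorem~\ref{T1} gives stability of the locked states on an infinite time interval. Theorem~\ref{T2} shows that an arbitrarily weak force above the $\alpha^{3/4}$ threshold takes the zero state to such a state, so that the density grows like $\alpha t$ forever. It also shows that the averaged equation, which describes only an initial stage of small amplitude, is enough to predict permanent capture. Theorem~\ref{T3} shows that below the threshold the solution passes through the resonance.

The difficulty is that sound waves cannot leave a compact manifold, and their energy grows at the same rate as the barrier that protects the locking. We prove an almost monotonicity formula with exactly this rate. In dimension three its cubic error is critical, and we absorb it by Strichartz estimates for the wave equation. Several tools are borrowed: division by the ground state~\cite{LM99}, phase modulation~\cite{W86}, Strichartz estimates in the acoustic regime~\cite{BDS10}, and their use on time intervals whose length depends on the frequency~\cite{BC99,BGT04}.

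Section~\ref{sec1} introduces the equation and its averaged model. Section~\ref{sec2} describes the locked states, and Section~\ref{sec3} proves their stability. Section~\ref{sec4} follows the solution from rest. The last section summarizes the results and their limits.

\section{Problem statement}\label{sec1}

Let $X$ be a smooth closed connected Riemannian manifold with $\dim X\le3$. Let $V,f,g$ be smooth functions on $X$, with $V$ real, and put $L=-\Delta+V$. We study the equation
\begin{equation}\label{GP}
iu_t=Lu+|u|^2u-\omega u-\eps\big(f+\omega^{-1/2}g\bar u\big),\qquad \omega=\alpha t,
\end{equation}
where $\eps,\alpha>0$. If $g\ne0$, only $t>0$ is considered. The function $\mathsf u=ue^{-i\alpha t^2/2}$ solves the Gross--Pitaevskii equation with the external force $\eps fe^{-i\alpha t^2/2}$ and the parametric force $\eps\omega^{-1/2}g\bar{\mathsf u}e^{-i\alpha t^2}$. Frequencies are measured from the lowest eigenvalue of $L$, so we assume that this eigenvalue is zero. Its eigenfunction $\varphi>0$ is normalized by
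\[
\int\varphi^4=\int\varphi^2=:m_0 .
\]

Define the energies
\[
E_0(u)=\int\frac{|\nabla u|^2+(V-\omega)|u|^2}{2}+\frac{|u|^4}{4},\qquad
E=E_0(u)-\eps\Re\int\Big(f\bar u+\frac{g\bar u^2}{2\sqrt\omega}\Big).
\]
A \emph{solution} is a continuous $H^1(X)$-valued function that satisfies \eqref{GP} and the energy identity
\begin{equation}\label{en}
\frac{dE}{d\omega}=-\frac12\int|u|^2+\frac{\eps}{4\omega^{3/2}}\Re\int g\bar u^2 .
\end{equation}
For $V=f=g=0$, every $H^1$ datum gives a unique global solution~\cite{BGT04}. The proof, by compactness and an $L^2$ uniqueness argument, is not affected by the remaining terms, which are bounded on $H^1$ and Lipschitz on $L^2$. Our results are a priori statements about every solution. Replacing $X$ by its product with circles of length one, we may assume that $\dim X=3$.

For example, take $V=0$, $f=1$, $g=\delta e^{i\nu}$ and $\eps=1$. The spatially constant solutions $u=-\rho e^{-i\psi}$ satisfy
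\begin{equation}\label{MS}
\rho'+\mu\rho\sin(2\psi+\nu)=\sin\psi,\qquad
\rho\big[\psi'-\rho^2+\alpha t+\mu\cos(2\psi+\nu)\big]=\cos\psi
\end{equation}
with $\mu=\delta(\alpha t)^{-1/2}$. This is the system of~\cite{S18}.

By the \emph{capture problem} we mean \eqref{GP} for $\omega\ge-1$ under the conditions
\begin{equation}\label{rest}
g=0,\qquad f\ge0,\qquad \int f\varphi=m_0,\qquad \|u(-1/\alpha)\|_{H^1}\le\eps .
\end{equation}
The third condition only normalizes $\eps$, and the last one includes the state of rest. The formal substitution $u\approx\eps^{1/3}\Psi(s)\varphi$ leads to the primary resonance equation
\begin{equation}\label{model}
i\lambda\Psi'=(|\Psi|^2-s)\Psi-1,\qquad s=\eps^{-2/3}\omega,\qquad \lambda=\alpha\eps^{-4/3}.
\end{equation}
Its energy $\cH(\Psi,s)=\frac14|\Psi|^4-\frac s2|\Psi|^2-\Re\Psi$ has derivative $-|\Psi|^2/2$ along solutions.

For each $\lambda>0$ there is exactly one solution $\Psi_\lambda$ that is $\cO(1/|s|)$ as $s\to-\infty$. Indeed, a solution vanishing at $s_0$ has $\cH\le0$ afterwards. This gives a locally uniform bound, and $|\Psi|\le2/|s|$ for $s<0$. Letting $s_0\to-\infty$ gives existence. The difference $\Theta$ of two such solutions satisfies $|\Theta|'\le Cs^{-2}|\Theta|$ near $-\infty$, which gives uniqueness. The sets of stable capture and of escape are
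\[
\mathcal C=\{\lambda>0:\ |\Psi_\lambda|\to\infty,\ \Psi_\lambda/|\Psi_\lambda|\to1\text{ as }s\to+\infty\},\qquad
\mathcal B=\{\lambda>0:\ \sup|\Psi_\lambda|<\infty\}.
\]
Numerically, they are separated by the value $\lambda^{-3/4}\approx0.411$; see, for example,~\cite{L04}. We do not use this. For the adiabatic limit $\lambda=0$ we set $\Psi_0=Q$, where $Q(s)$ is the positive root of $Q^3-sQ=1$.

\section{Particular autoresonant states}\label{sec2}

A captured solution will follow the ground state of the unforced equation at the current frequency $\omega$.

\begin{Lem}\label{Lq}
For every $\omega>0$ the equation $Lq+q^3=\omega q$ has a unique positive solution. The function $\hat q=q/\sqrt\omega$ extends to a smooth positive function on $[0,\infty)\times X$, equal to $\varphi$ at $\omega=0$. As $\omega\to\infty$,
\begin{equation}\label{qas}
\|\partial_\omega^j(q^2-\omega)\|_{C^2(X)}=\cO(\omega^{-j}),\qquad j=0,1,2.
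\end{equation}
\end{Lem}

\begin{proof}
Minimizing $E_0$ gives a positive solution. For any positive solution put $L_-=L+q^2-\omega$ and $\eta=|u|^2-q^2$. Then $L_-q=0$, $E_0(q)=-\frac14\int q^4$, and
\begin{equation}\label{LM}
E_0(u)-E_0(q)=\frac12\langle L_-u,u\rangle+\frac14\int\eta^2,\qquad
\langle L_-u,u\rangle=\int q^2|\nabla(u/q)|^2 .
\end{equation}
This proves uniqueness. The linearized operator $L_-+2q^2$ is positive definite, so $q$ is smooth in $\omega>0$.

Near $\omega=0$, split the equation $L\hat q=\omega(\hat q-\hat q^3)$ into its components along $\varphi$ and orthogonal to $\varphi$. Solve the second for $\hat q-c\varphi\perp\varphi$, and divide the first by $\omega$. At $\omega=0$ the result is $c-c^3=0$, which has the simple root $c=1$. The implicit function theorem gives the smooth extension.

For large $\omega$ the substitution $q=\sqrt\omega(1+\chi/\omega)$ gives
\[
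\chi=-(2-\Delta/\omega)^{-1}\big(V+\omega^{-1}(V\chi+3\chi^2)+\omega^{-2}\chi^3\big).
\]
The operators $(\omega\partial_\omega)^j(2-\Delta/\omega)^{-1}$ are bounded on $H^4(X)$ uniformly in $\omega$. The contraction principle gives a solution with $(\omega\partial_\omega)^j\chi$ bounded in $H^4\subset C^2$ for $j\le2$. This proves \eqref{qas}.
\end{proof}

Put $p=\partial_\omega q$ and $\sigma=\partial_\omega(q^2)=2pq$. Differentiating the equation for $q$ gives
\begin{equation}\label{Lp}
L_-p=(1-\sigma)q,\qquad\text{hence}\qquad \int(1-\sigma)q^2=0 .
\end{equation}
We use the normalized energies
\[
\cE=\frac{E_0(u)-E_0(q)}{\sqrt\omega}\ge0,\qquad Y=\frac{E-E_0(q)}{\sqrt\omega}.
\]
The derivative of $E_0(q)$ in $\omega$ is $-\frac12\int q^2$. Therefore \eqref{en} becomes
\begin{equation}\label{dY}
\omega\frac{dY}{d\omega}=-\frac{\sqrt\omega}2\int\eta-\frac Y2+\frac{\eps}{4\omega}\Re\int g\bar u^2 .
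\end{equation}

On the state $e^{i\theta}q$ the quantity $Y/\eps$ tends, as $\omega\to\infty$, to
\[
\Pi(\theta)=-\Re\int_X\Big(fe^{-i\theta}+\frac12ge^{-2i\theta}\Big).
\]
We call $e^{i\theta_0}q$ a \emph{locked state} if $\theta_0$ is a strict local minimum of $\Pi$. For system \eqref{MS}, with $\theta=\pi-\psi$, the derivative $d\Pi/d\psi$ is a positive multiple of $\delta\sin(2\psi+\nu)-\sin\psi$. So the nondegenerate minima are the stable phases of~\cite{S18}. Under \eqref{rest} the only minimum is $\theta_0=0$, and it is nondegenerate.

The deviation from a locked state is measured by
\[
d(t)=\frac{\cE}{\eps}+\frac{\|u-e^{i\theta_0}q\|_{H^1}^2}{\omega}.
\]
If $d$ stays bounded, then \eqref{qas} and \eqref{LM} give
\begin{equation}\label{growth}
\big\||u(t)|^2-\alpha t\big\|_{L^2}=\cO(t^{1/4}),\qquad t\to\infty .
\end{equation}

\section{Stability analysis}\label{sec3}

\begin{Th}\label{T1}
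Let $\theta_0$ be a strict local minimum of $\Pi$. For every $\gamma>0$ there are $\gamma'>0$ and $\Omega_0>0$ with the following property. If $0<\alpha\le\eps\le1$, $\alpha t_1\ge\Omega_0$, and a solution of \eqref{GP} satisfies $d(t_1)\le\gamma'$, then
\[
d(t)\le\gamma\qquad\text{for all }t\ge t_1 .
\]
If moreover $\Pi''(\theta_0)>0$, then the solution converges to the locked state in the mean:
\begin{equation}\label{mean}
\int_{t_1}^\infty\Big\|\frac{u(t)}{\sqrt{\alpha t}}-e^{i\theta_0}\Big\|_{H^1}^2\,\frac{dt}t<\infty .
\end{equation}
\end{Th}

The constants $\gamma'$ and $\Omega_0$ do not depend on $\eps$ or $\alpha$. This uniformity is needed in Section~\ref{sec4}.

\medskip
1. {\bf Linearization}. This paragraph only motivates the proof. For $V=0$, a small wave with wave number $k$ on the background $q=\sqrt\omega$ has frequency $k\sqrt{k^2+2\omega}$. Its action is an adiabatic invariant, so its energy grows like $\sqrt\omega$. The barrier around the locked phase has height of order $\eps\sqrt\omega$. Hence no loss in the exponent is allowed, and every error must be integrable against $d\omega/\omega$. The only gain is that waves with $k$ comparable to $\sqrt\omega$ grow more slowly. We therefore work at that length scale.

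\medskip
2. {\bf Amplitude and phase}. Multiplying $u,f,g$ by $e^{-i\theta_0},e^{-i\theta_0},e^{-2i\theta_0}$, we assume $\theta_0=0$. Fix a large $\Omega$, let $\Omega\le\omega\le2\Omega$, and put
\[
\ell=\sqrt{8\Omega},\qquad \kappa=\omega/\ell^2\in[1/8,1/4],\qquad \tau=\ell^2t .
\]
Let $X_\ell$ be $X$ with all lengths multiplied by $\ell$. In the rest of this section, derivatives, integrals and the Lebesgue norms $\|\cdot\|_j$ refer to $X_\ell$, unless $X$ is indicated. Constants in $\lesssim$ and $\cO$ depend only on $X,V,f,g$.

Write $\Lambda=\sqrt{-\Delta}$. For functions $F$ with zero mean,
\begin{equation}\label{sob}
\begin{gathered}
\ell^{-1}\|F\|_2+\|F\|_6\lesssim\|\nabla F\|_2,\qquad
\|\nabla F\|_6+\|\nabla^2F\|_2\lesssim\|\Delta F\|_2,\qquad \|\nabla F\|_3\lesssim\|\Lambda F\|_3,\\
\|F\|_\infty^2\lesssim\|\nabla F\|_2\|\Delta F\|_2,\qquad
\|\nabla F\|_\infty^2\lesssim\|\Delta F\|_2\|\nabla\Delta F\|_2 .
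\end{gathered}
\end{equation}
These are the Poincar\'e, Sobolev, elliptic and Agmon inequalities on $X$, rescaled. The operator $S=(1-\Delta)^{-1}$ is symmetric, preserves integrals, and is a contraction on $L^1$ and $L^2$.

Set
\[
v=u/q,\qquad \varrho=q^2/\ell^2,\qquad n=\varrho(|v|^2-1),\qquad W=\nabla\log\varrho .
\]
By \eqref{qas}, $\varrho=\kappa+\cO(\ell^{-2})$, $\sigma=1+\cO(\ell^{-2})$, $W=\cO(\ell^{-3})$ and $\varrho_\tau=\cO(\alpha\ell^{-4})$. Equation \eqref{GP} and identity \eqref{LM} take the form
\begin{equation}\label{veq}
v_\tau=i(\Delta v+W\cdot\nabla v-nv+h),\qquad
\sqrt\kappa\,\cE=\int\frac{\varrho|\nabla v|^2}2+\frac{n^2}4 .
\end{equation}
Here, since $\alpha\le\eps$,
\begin{equation}\label{h}
h=\frac{\eps}{\ell^{2}}\Big(\frac fq+\frac{g\bar v}{\sqrt\omega}\Big)+\frac{i\varrho_\tau}{2\varrho}v
=\frac{\eps}{\ell^{3}}\Big[\frac{f+g\bar v}{\sqrt\kappa}+\cO\Big(\frac{1+|v|}\ell\Big)\Big].
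\end{equation}

Suppose that $\cE\le\gamma_0\eps$, where $\gamma_0$ is a small constant. Let $v_0$ be the mean of $v$. Then $\|v-v_0\|_2\lesssim\ell\sqrt\cE$. Integrating $|v|^2-1$ gives $\big||v_0|-1\big|\lesssim\ell^{-1}\sqrt\cE$. So $\theta=\arg v_0\in(-\pi,\pi]$ is defined, and
\begin{equation}\label{vth}
\|v-e^{i\theta}\|_2\lesssim\ell\sqrt\cE,\qquad
\|v-e^{i\theta}\|_{H^1(X)}^2\lesssim\cE/\ell,\qquad d\asymp\cE/\eps+\theta^2 .
\end{equation}
Put $G(\theta)=\int_X(fe^{-i\theta}+ge^{-2i\theta})$, so that $\Pi'=-\Im G$. From \eqref{vth} and \eqref{dY},
\begin{gather}
Y=\cE+\eps\Pi(\theta)+\cO(\eps\ell^{-1/2}),\label{Y}\\
\frac{\omega}{\sqrt\kappa}\frac{dY}{d\omega}=-\frac12\int n-\frac{\cE}{2\sqrt\kappa}+\frac{\eps\Re G}{2\sqrt\kappa}+\cO(\eps\ell^{-1/2}).\label{dY2}
\end{gather}

Until the end of step 4 we work on a time interval on which
\begin{equation}\label{boot}
\cE\le\gamma_0\eps,\qquad |\theta|\le1 .
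\end{equation}
The function $v$ may vanish, so we use the phase of $z=Sv$. The $L^2$ norms of $\nabla z$, $\Delta z$ and $\nabla\Delta z$ are $\cO(\sqrt\cE)$. By \eqref{sob}, $\|z-e^{i\theta}\|_\infty+\|\nabla z\|_\infty\lesssim\sqrt\cE$. Hence the principal logarithm
\[
\zeta=\log z=a+ib
\]
is defined. It is continuous in time with values in $H^3$, and continuously differentiable with values in $H^1$. Together with $v\in C(H^1)\cap C^1(H^{-1})$, this justifies the differentiations below. A tilde denotes the action of $1-\Delta$; thus $\tilde a=a-\Delta a$. We have
\[
v=z(1+y),\qquad y=-\Delta z/z=-\Delta\zeta-\nabla\zeta\cdot\nabla\zeta .
\]

Introduce $A_j=\|\Lambda^ja\|_2^2$, $B_j=\|\Lambda^jb\|_2^2$, and
\begin{gather*}
U=|a|+|\nabla\zeta|,\qquad H=|\nabla^2\zeta|+|\nabla\Delta\zeta|,\\
D=A_1+A_2+A_3+B_2+B_3+\ell^{-2}\cE,\qquad
K=\|U\|_3^3+\sqrt\cE\,D+\eps\ell^{-1/2}.
\end{gather*}
The quantity $D$ will be our gain, and $K$ will bound the errors. The chain rule and the inequality $|a|\lesssim|n|+|\Delta z|$ give $\|U\|_2^2+D\lesssim\cE$. The mean of $a$ is $\cO(\ell^{-3/2}\sqrt\cE)$, so \eqref{sob} gives
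\begin{equation}\label{UD}
\|U\|_6+\|U\|_\infty+\|H\|_2+\|y\|_2+\|y\|_6\lesssim\sqrt D .
\end{equation}

We call $R$ a \emph{remainder} if $|R|\lesssim U^2+N$, where $\|N\|_1\lesssim\cE$ and $\|N\|_2\lesssim D$. By \eqref{UD}, $UH$ and $|y|^2$ are remainders. For any remainders $R,R'$, H\"older's inequality gives
\begin{equation}\label{R}
\|R\|_1\lesssim\cE,\qquad \|R\|_{3/2}+\|R\|_2\lesssim\sqrt{\cE D},\qquad
\int(U+H+|R'|)|R|\lesssim K .
\end{equation}
The letter $R$ may denote a different remainder at each occurrence. Expanding $v=e^\zeta(1+y)$, we find
\begin{equation}\label{exp}
|v|^2-1=2\tilde a+R,\qquad \nabla v=z(\nabla\tilde\zeta+R).
\end{equation}
In particular, $r=n-2\kappa\tilde a=R+\cO(\ell^{-2})\tilde a$ satisfies
\begin{equation}\label{r}
\|r\|_2\lesssim\sqrt D,\qquad \int|r|\,(U+H+|r|)\lesssim K .
\end{equation}

We now derive equations for $n$ and $b$. By \eqref{veq},
\begin{equation}\label{neq}
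n_\tau=-2\dv\big(\varrho\Im(\bar v\nabla v)\big)+h_1,\qquad
h_1=\varrho_\tau(|v|^2-1)-2\varrho\Im(\bar vh).
\end{equation}
By \eqref{exp},
\begin{equation}\label{J}
\varrho\Im(\bar v\nabla v)=\big(\kappa+\cO(\ell^{-2})\big)\nabla\tilde b+J,\qquad |J|\lesssim|R|+|y||\nabla v| .
\end{equation}
Estimates \eqref{UD} and \eqref{R} show that
\begin{equation}\label{Jb}
\|J\|_1\lesssim\cE,\qquad\|J\|_{3/2}\lesssim\sqrt{\cE D},\qquad\int U|J|\lesssim K .
\end{equation}

Put $S_zF=z^{-1}S(zF)$. Applying $1-\Delta$ to the product $z\,SF$ gives the commutator formula
\begin{equation}\label{comm}
S_z=S+S_z\Gamma,\qquad \Gamma F=2\nabla\zeta\cdot\nabla SF-y\,SF,\qquad \|\Gamma F\|_1\lesssim\sqrt\cE\,\|F\|_2 .
\end{equation}
Since $\zeta_\tau=z^{-1}Sv_\tau$, we obtain, with $\Phi=\Gamma n+ny$,
\begin{equation}\label{beq}
b_\tau=\Delta a-Sn+|\nabla a|^2-|\nabla b|^2-\Re S_z\Phi+\Re\big(z^{-1}S(W\cdot\nabla v+h)\big).
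\end{equation}
From $Sn=2\kappa a+Sr$ we get $\|\nabla Sn\|_2+\|Sn\|_\infty\lesssim\sqrt D$. Also $|n|\lesssim U+|y|+|y|^2$. Hence $\|\Phi\|_1\lesssim\cE$ and $\|\Phi\|_2\lesssim D$, so $S_z\Phi$ is a remainder. Consequently
\begin{equation}\label{beq2}
b_\tau=\Delta a-Sn+R+h_2,
\end{equation}
where $h_2$ is the last term of \eqref{beq}. By \eqref{h},
\begin{equation}\label{hb}
\|h\|_2+\|h_1\|_2\lesssim\eps\ell^{-3/2},\qquad \|h_2\|_2\lesssim\sqrt\eps\,\ell^{-3/2}.
\end{equation}

\medskip
3. {\bf Lyapunov function}. We correct $Y$ by a weighted mean of the phase and by the virial $\int nb$.

\begin{Lem}\label{Lmon}
Under \eqref{boot},
\begin{equation}\label{mon}
\frac{\omega}{\sqrt\kappa}\frac{dY}{d\omega}-\frac12\int\tilde\sigma b_\tau-\frac1{8\kappa}\frac d{d\tau}\int nb
\le-\frac D8-\frac{\eps\,\theta\Pi'(\theta)}{4\sqrt\kappa}+CK .
\end{equation}
\end{Lem}

\begin{proof}
\emph{The energy.} By \eqref{veq} and \eqref{R}--\eqref{r},
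\begin{equation}\label{I1}
\frac{\cE}{\sqrt\kappa}=\frac12(A_1+2A_2+A_3+B_1+2B_2+B_3)+\kappa(A_0+2A_1+A_2)+\cO(K).
\end{equation}

\emph{The mean phase.} We integrate \eqref{beq} against $\tilde\sigma=1+\cO(\ell^{-2})$. By \eqref{exp} and \eqref{comm}, the function $z^{-1}S(W\cdot\nabla v)$ differs from $S(W\cdot\nabla\tilde\zeta)$ by $\cO(\ell^{-3}\cE)$ in $L^1$. Identity \eqref{Lp} is equivalent to $\dv(\varrho\nabla(\sigma/\varrho))=2\varrho(\sigma-1)$. Since $S\tilde\sigma=\sigma$, the linear terms give
\[
\int\tilde\sigma\,S(\Delta\tilde a+W\cdot\nabla\tilde a-n)
=-\int n+\int(\sigma-1)(2\varrho\tilde a-n)=-\int n+\cO(\ell^{-2}\cE).
\]
The last step uses that $2\varrho\tilde a-n$ is a remainder.

In the terms $|\nabla a|^2-|\nabla b|^2-\Re S_z\Phi$ we can replace $\tilde\sigma$ by $1$, at the same cost. Since $\|(1-S)z^{-1}\|_2\le\|\nabla z^{-1}\|_2\lesssim\sqrt\cE$,
\[
\int S_z\Phi=\int\Phi\,zS(z^{-1})=\int\Phi+\cO(\sqrt\cE\,D).
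\]
Integration by parts and \eqref{r} give
\[
\int\Phi=\int\big(ny-2\Delta\zeta\,Sn-y\,Sn\big)=-2\kappa\int(\tilde a+a)\Delta\zeta+\cO(K).
\]
The real part of the main term is $2\kappa(2A_1+A_2)$. Finally, $\|\tilde\sigma/z-e^{-i\theta}\|_2\lesssim\ell$ by \eqref{vth}. So \eqref{h} and \eqref{hb} give
\[
\int\tilde\sigma z^{-1}Sh=e^{-i\theta}\int h+\cO(\eps\ell^{-1/2})=\frac{\eps G}{\sqrt\kappa}+\cO(\eps\ell^{-1/2}).
\]
Altogether,
\begin{equation}\label{I2}
\int\tilde\sigma b_\tau=-\int n+A_1-B_1-2\kappa(2A_1+A_2)+\frac{\eps\Re G}{\sqrt\kappa}+\cO(K).
\end{equation}

\emph{The virial.} In the same way, $\|b-\theta\|_2\lesssim\ell$ gives
\[
\int h_1b=-2\eps\sqrt\kappa\,\theta\Im G+\cO(\eps\ell^{-1/2}).
\]
Then \eqref{neq}--\eqref{Jb} yield
\begin{equation}\label{I3}
\int n_\tau b=2\kappa(B_1+B_2)+2\eps\sqrt\kappa\,\theta\Pi'(\theta)+\cO(K).
\end{equation}
By \eqref{beq2}, \eqref{hb}, \eqref{R} and \eqref{r},
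\begin{equation}\label{I4}
\int nb_\tau=-2\kappa(A_1+A_2)-4\kappa^2(A_0+A_1)+\cO(K).
\end{equation}

Now combine \eqref{dY2} with \eqref{I1}--\eqref{I4}. The terms $\int n$, $\Re G$, $A_0$ and $B_1$ cancel. The left side of \eqref{mon} equals
\[
-\frac{1-3\kappa}2A_1-\frac{1-2\kappa}4A_2-\frac14A_3-\frac34B_2-\frac14B_3-\frac{\eps\,\theta\Pi'(\theta)}{4\sqrt\kappa}+\cO(K).
\]
Since $\kappa\le1/4$ and $\ell^{-2}\cE\le K$, the lemma follows.
\end{proof}

4. {\bf The cubic term}. At a fixed time, interpolation gives only $\|U\|_3^3\lesssim(\cE D)^{3/4}$, which $D$ cannot absorb. The time average is better, because a focused sound wave soon spreads out. We use the Strichartz inequality on a closed three-dimensional manifold~\cite{Kap90,MSS93}:
\[
\|e^{it\sqrt{-\Delta_X}}F\|_{L^4([-1,1]\times X)}\lesssim\|F\|_{H^{1/2}(X)} .
\]
For $F$ with zero mean it rescales to
\begin{equation}\label{str}
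\|e^{i\tau\Lambda}F\|_{L^4([-\ell,\ell]\times X_\ell)}\lesssim\|\Lambda^{1/2}F\|_2 .
\end{equation}

\begin{Lem}\label{Lcub}
If \eqref{boot} holds on an interval $I$ of the variable $\tau$, then
\[
\int_I\|U\|_3^3\,d\tau\lesssim\sqrt{\gamma_0}\int_ID\,d\tau+\eps\big(\ell^{-1/2}|I|+\ell\big).
\]
\end{Lem}

\begin{proof}
Since $\|U\|_3^3\lesssim\eps$, we may assume $|I|\ge\ell$. Let $P$ be the spectral projection of $\Lambda$ on $[0,1]$. The functions
\[
\nabla a,\qquad(1-P)\Lambda b,\qquad 2\kappa a-Pn=2\kappa(1-P)a+P(2\kappa\Delta a-r)
\]
are $\cO(\sqrt D)$ in $L^2\cap L^6$. Hence
\begin{equation}\label{red}
\|U\|_3\lesssim\sqrt D+\|Pn\|_3+\|P\Lambda b\|_3,\qquad D^{3/2}\lesssim\sqrt{\gamma_0}\,D .
\end{equation}
For dyadic $k\in[\ell^{-2/5},1]$ let $P_k$ be the spectral projection on $(k/2,k]$. By \eqref{sob}, the projection $P-\sum P_k$ maps $L^2$ to $L^3$ with norm $\cO(\ell^{-1/5})$. Its contribution to $\|U\|_3^3$ is $\cO(\eps\ell^{-3/5})$, which is acceptable.

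Fix $k$ and put $\beta=\min(\sqrt\cE,\sqrt D/k)$. By \eqref{r},
\[
\|P_kn\|_2+\|P_ka\|_2+\|P_k\Lambda b\|_2\lesssim\beta,\qquad \beta^3\le\sqrt{\gamma_0}\,k^{-2}D .
\]
Divide $I$ into intervals $I'$ of length between $k^{-5/2}/2$ and $k^{-5/2}\le\ell$. On $I'$ let $c$ be the initial value of $\sqrt{2\kappa}$, so that $2\kappa-c^2=\cO(\ell^{-3})$. Set $Z=P_k(n+ic\Lambda b)$. By \eqref{neq}, \eqref{J}, \eqref{beq2} and \eqref{hb}, we have $Z_\tau+ic\Lambda Z=F_k$, where
\[
F_k=P_k\big[2\kappa\Lambda^4b+ic\Lambda\big(\Delta a+(1-S)n\big)\big]+P_k\big[ic\Lambda R-2\dv J\big]+\cO_{L^2}(\sqrt\eps\,\ell^{-3/2}).
\]
The first term is $\cO(k^3\beta)$ in $L^2$. By \eqref{sob} and interpolation, $\nabla P_k$ and $\Lambda P_k$ map $L^2$ to $L^\infty$ with norm $\cO(k^{5/2})$, and to $L^3$ with norm $\cO(k^{3/2})$. By duality, \eqref{R} and \eqref{Jb}, the $L^2$ norm of the second term is at most
\[
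C\min\big(k^{5/2}\cE,\;k^{3/2}\sqrt{\cE D}\big)\lesssim k^{5/2}\beta .
\]
It follows that
\[
M:=\min_{I'}\|Z\|_2+\int_{I'}\|F_k\|_2\,d\tau\lesssim\frac1{|I'|}\int_{I'}\beta\,d\tau+\sqrt\eps\,\ell^{-1/2}.
\]

Duhamel's formula and \eqref{str} give $\sup_{I'}\|Z\|_2\le M$ and $\|Z\|_{L^4(I'\times X_\ell)}\lesssim k^{1/2}M$. Using $\|Z\|_3^3\le\|Z\|_2\|Z\|_4^2$ and Jensen's inequality, we get
\[
\int_{I'}\|Z\|_3^3\,d\tau\lesssim k|I'|^{1/2}M^3\lesssim k^{9/4}|I'|M^3
\lesssim k^{1/4}\int_{I'}\big(\sqrt{\gamma_0}\,D+\eps\ell^{-3/2}\big)\,d\tau .
\]
The real and imaginary parts of $Z$ are $P_kn$ and $cP_k\Lambda b$. Sum over $I'$ and take the cube root. The resulting norms in $L^3(I\times X_\ell)$ carry the factor $k^{1/12}$, which is summable over $k$. Together with \eqref{red}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that \eqref{boot} holds for $\Omega\le\omega\le\Omega'$, where $\Omega'\le2\Omega$. Integrate \eqref{mon} against
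\[
\sqrt\kappa\,\frac{d\omega}\omega=\frac{\alpha\,d\tau}{\ell^4\sqrt\kappa}.
\]
The functions $\kappa^{-1/2}\tilde\sigma$ and $\kappa^{-3/2}$ are bounded and have bounded variation in time, uniformly on $X_\ell$. Also $|b|\lesssim1$. After integration by parts, the two correction terms therefore contribute $\cO(\alpha\ell^{-4}\ell^3)=\cO(\eps/\ell)$. By Lemma~\ref{Lcub}, if $\gamma_0$ is small enough, the integral of $CK-D/8$ is at most $C\eps\ell^{-1/2}$. Thus
\[
Y(\Omega')-Y(\Omega)+\frac\eps4\int_\Omega^{\Omega'}\theta\Pi'(\theta)\frac{d\omega}\omega\le C\eps\Omega^{-1/4}.
\]
Sum this over successive dyadic intervals starting at $\omega_1=\alpha t_1$. By \eqref{Y}, the function $\mathcal V=\cE/\eps+\Pi(\theta)-\Pi(0)$ satisfies
\begin{equation}\label{fin}
\mathcal V(t)+\frac14\int_{t_1}^t\theta\Pi'(\theta)\frac{dt'}{t'}\le\mathcal V(t_1)+C\omega_1^{-1/4}
\end{equation}
for as long as \eqref{boot} holds.

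Since $\Pi$ is analytic, there is $\theta_1\in(0,1)$ such that $\theta\Pi'(\theta)>0$ for $0<|\theta|\le\theta_1$. By \eqref{vth}, we can choose $0<\gamma_1<\min(\gamma_0,\theta_1)$ so that $\max(\cE/\eps,|\theta|)\le\gamma_1$ implies $d\le\gamma$. Take $\gamma'$ small and $\Omega_0$ large. Then this maximum is below $\gamma_1$ at $t_1$, and the right side of \eqref{fin} is below both $\gamma_1$ and $\Pi(\pm\gamma_1)-\Pi(0)$. By continuity and \eqref{fin}, the maximum never reaches $\gamma_1$. This proves stability.

If $\Pi''(0)>0$, then \eqref{fin} also gives $\int^\infty\theta^2\,dt/t<\infty$. With \eqref{vth} and \eqref{qas}, this proves \eqref{mean}.
\end{proof}

\section{Asymptotic analysis}\label{sec4}

We return to the manifold $X$ and consider the capture problem \eqref{rest}. The auxiliary notation of Section~\ref{sec3} is no longer in force. Recall that $\lambda=\alpha\eps^{-4/3}$ and $s=\eps^{-2/3}\omega$.

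\begin{Th}\label{T2}
Let $\lambda_*=0$ or $\lambda_*\in\mathcal C$. For every $\gamma>0$ there are $T,\eps_0>0$ with the following property. If $\eps<\eps_0$ and $|\lambda-\lambda_*|<\eps_0$, then every solution of \eqref{GP}, \eqref{rest} satisfies
\[
d(t)\le\gamma\qquad\text{for all }t\ge t_1=T\eps^{2/3}/\alpha,
\]
with $\theta_0=0$. Moreover, \eqref{growth} and \eqref{mean} hold.
\end{Th}

The case $\lambda_*=0$ has no hypothesis on the model equation. It gives permanent capture in the whole region $C\alpha^{3/4}\le\eps<\eps_0$. Two lemmas bring the solution into the range of Theorem~\ref{T1}.

\medskip
1. {\bf The initial stage}.

\begin{Lem}\label{Lin}
Take a sequence of solutions of \eqref{GP}, \eqref{rest} with $\eps\to0$ and $\lambda\to\lambda_*\in[0,\infty)$, and put $\Psi=\Psi_{\lambda_*}$. Then $\eps^{-1/3}u\to\Psi(s)\varphi$ in $H^1$, locally uniformly in $s$. For every $s$,
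\[
\limsup\eps^{-4/3}E\le m_0\cH(\Psi(s),s).
\]
\end{Lem}

\begin{proof}
Write $\hat u=\eps^{-1/3}u=c\varphi+u^\perp$ with $u^\perp\perp\varphi$, and put $\hat E=\eps^{-4/3}E/m_0$. Then
\[
m_0\hat E=\frac{\langle Lu^\perp,u^\perp\rangle}{2\eps^{2/3}}+\int\Big(\frac{|\hat u|^4}4-\frac{s|\hat u|^2}2-f\Re\hat u\Big).
\]
Initially $\hat E=\cO(\eps^{2/3})$. By \eqref{en}, $d\hat E/ds\le-|c|^2/2$. Hence $\hat E\le o(1)$ at all later times. On a bounded interval of $s$ this implies $c=\cO(1)$ and $\|u^\perp\|_{H^1}=\cO(\eps^{1/3})$. Therefore, locally uniformly,
\begin{equation}\label{ceq}
i\lambda c'=(|c|^2-s)c-1+o(1),\qquad \hat E\ge\cH(c,s)-o(1).
\end{equation}

Let $\lambda_*>0$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $c$ converges to a solution of \eqref{model} on $\mathbb R$ with $\cH\le0$. This solution is $\cO(1/|s|)$ at $-\infty$, so it equals $\Psi$. Moreover,
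\[
\limsup\hat E(s)\le-\frac12\int_{-\infty}^s|\Psi|^2=\cH(\Psi(s),s).
\]

Let $\lambda_*=0$, so that $\Psi=Q$. Put $\eta_0=|c|^2-Q^2$, $a_0=\Re c-Q$ and $\Xi=\hat E-\cH(Q,s)$. Then
\[
\Xi_0:=\cH(c,s)-\cH(Q,s)=\frac{|c-Q|^2}{2Q}+\frac{\eta_0^2}4\le\Xi+o(1),\qquad \Xi'\le-\frac{\eta_0}2 .
\]
The right side of the equation in \eqref{ceq} is $\eta_0c+(c-Q)/Q+o(1)$. We multiply its real part by $Q'$ and use $Q'=Q^2(1-2QQ')>0$. This gives
\[
-\lambda Q'\Im c'=\frac{\eta_0}2-\frac{1-2QQ'}2|c-Q|^2+Q'\eta_0a_0+o(1).
\]
Since $|\eta_0a_0|\le\sqrt{2Q}\,\Xi_0$, we obtain
\[
\Xi'\le\lambda Q'\Im c'+Q'\sqrt{2Q}\,\Xi+o(1).
\]
On a fixed interval $[-T',T]$ the primitive of the first term on the right is $\cO(\lambda)$, by integration by parts. The function $Q'\sqrt{2Q}$ is integrable on $(-\infty,T]$. Gronwall's inequality gives
\[
\limsup\max_{[-T',T]}\Xi\le C_T\,|\cH(Q(-T'),-T')| .
\]
The right side tends to zero as $T'\to\infty$. So $\Xi$ and $\Xi_0$ tend to zero locally uniformly.
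\end{proof}

2. {\bf Growth to a finite amplitude}. Put
\[
m=\int pq,\qquad F=\int f\hat q,\qquad \xi=\frac1m\int pu=\rho e^{i\vartheta},\qquad
N=\frac{\cE}{\eps}+F(1-\cos\vartheta).
\]
By Lemma~\ref{Lq}, $m$ and $F$ are smooth functions of $\omega\in[0,\infty)$, and $F>0$. Also $m>0$, because $m(0)=m_0/2$ and $m=\langle(L_-+2q^2)^{-1}q,q\rangle$ for $\omega>0$.

\begin{Lem}\label{Lmid}
For any $\Omega,\lambda_1>0$ there are $C,c_0>0$ with the following property. Let $\lambda\le\lambda_1$, $\alpha\le\eps\le1$ and $\omega_1=T\eps^{2/3}\le\Omega$. If $N(\omega_1)+T^{-1/2}\le c_0$, then
\[
d\le C\big(N(\omega_1)+T^{-1/2}\big)\qquad\text{for }\omega_1\le\omega\le\Omega .
\]
\end{Lem}

\begin{proof}
Constants may depend on $\Omega$ and $\lambda_1$. We argue for as long as $\cE\le\eps$ and $|\vartheta|\le1$. Write $u=\xi q+w$, so that $\int pw=0$. The operator $L_-$ is nonnegative, its kernel is spanned by $\hat q$, and $\int(\sqrt\omega p)\hat q=m>0$. These objects are continuous in $\omega\in[0,\Omega]$. Hence $L_-$ is uniformly coercive on the functions orthogonal to $p$, and \eqref{LM} gives
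\[
\|w\|_{H^1}^2+\|\eta\|_2^2\lesssim\sqrt\omega\,\cE\le\omega^2s^{-3/2}.
\]
From $\eta=(\rho^2-1)q^2+2q\Re(\bar\xi w)+|w|^2$ we get
\[
|\rho-1|\lesssim\omega^{-1}(\sqrt\omega\,\cE)^{1/2}\le s^{-3/4}.
\]
In particular,
\begin{equation}\label{YN}
Y/\eps+F=N+\cO(s^{-3/4}),\qquad d\lesssim N+s^{-3/2}.
\end{equation}

Write $w=\xi(w_1+iw_2)$ with $w_1,w_2$ real. Equation \eqref{GP} reads $iu_t=L_-u+\eta u-\eps f$. Differentiate $m\xi=\int pu$, multiply by $i/\xi$, and take the real part. By \eqref{Lp},
\[
-m\vartheta_t=\int(1-\sigma)qw_1+\frac12\int\sigma\eta+\int p\eta w_1-\frac{\eps\cos\vartheta}\rho\int fp-\alpha\int w_2\,\partial_\omega p .
\]
Again by \eqref{Lp}, $\int(1-\sigma)\eta=\int(1-\sigma)(2\rho^2qw_1+|w|^2)$. So the first two terms on the right add up to
\[
\frac12\int\eta+(1-\rho^2)\int(1-\sigma)qw_1-\frac12\int(1-\sigma)|w|^2 .
\]
The bounds $q\lesssim\omega^{1/2}$, $|p|\lesssim\omega^{-1/2}$ and $|\partial_\omega p|\lesssim\omega^{-3/2}$ now give
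\[
-m\vartheta_t=\frac12\int\eta-\eps\cos\vartheta\int fp+\cO\big(\cE+\eps\omega^{-1/2}s^{-3/4}\big).
\]

Use this to eliminate $\int\eta$ from \eqref{dY}. With primes denoting $d/d\omega$, we have $\int fp=\sqrt\omega\,(F'+F/(2\omega))$. The terms containing $F\cos\vartheta/\omega$ cancel, and
\[
\Big(\frac Y\eps+F\Big)'=\frac{\alpha m}{\eps\sqrt\omega}\,\vartheta'+F'(1-\cos\vartheta)-\frac{\cE}{2\eps\omega}
+\cO\Big(\frac{\cE}{\eps\sqrt\omega}+\frac{s^{-3/4}}\omega\Big).
\]
After integration by parts, the first term contributes $\cO(\alpha\eps^{-1}\omega_1^{-1/2})=\cO(T^{-1/2})$. By \eqref{YN},
\[
N(\omega)\le N(\omega_1)+CT^{-1/2}+C\int_{\omega_1}^\omega N(x)\frac{dx}{\sqrt x}.
\]
Gronwall's inequality gives $N\lesssim N(\omega_1)+T^{-1/2}$. For small $c_0$ this improves the assumed bounds on $\cE$ and $\vartheta$, so they hold up to $\omega=\Omega$. The estimate for $d$ follows from \eqref{YN}.
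\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $\gamma'$ and $\Omega_0$ from Theorem~\ref{T1}. Take $C$ and $c_0$ from Lemma~\ref{Lmid} with $\Omega=\Omega_0$ and $\lambda_1=\lambda_*+1$. Note that $\alpha\le\eps$ when $\eps$ is small. Put $\Psi=\Psi_{\lambda_*}$.

Fix a large $T$, and let $\eps\to0$ and $\lambda\to\lambda_*$. At $s=T$, Lemmas~\ref{Lq} and~\ref{Lin} give $\xi\to\Psi(T)/\sqrt T$. Since $\sqrt\omega\,\cE=E+\eps\Re\int fu+\frac14\int q^4$, they also give
\begin{equation}\label{NT}
\limsup N(T\eps^{2/3})\le\frac{m_0(|\Psi(T)|^2-T)^2}{4\sqrt T}+m_0\big(1-\cos\arg\Psi(T)\big).
\end{equation}
The right side tends to zero along some sequence $T\to\infty$. For $\lambda_*=0$ this follows from $Q^2-s=1/Q$. For $\lambda_*\in\mathcal C$, a continuous branch of $\arg\Psi$ converges, so its derivative tends to zero along a sequence. The claim then follows from
\[
\lambda_*(\arg\Psi)'=s-|\Psi|^2+\Re\Psi^{-1}.
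\]

Choose $T$ in this sequence, and then $\eps_0$, so that
\[
N(T\eps^{2/3})+T^{-1/2}\le\min(c_0,\gamma'/C,\gamma/C).
\]
Lemma~\ref{Lmid} gives $d\le\min(\gamma,\gamma')$ up to $\omega=\Omega_0$. Theorem~\ref{T1} applies from then on.
\end{proof}

3. {\bf Passage without capture}. Below the threshold the amplitude remains $\cO(\eps^{1/3})$, whereas a captured solution reaches amplitude of order one when $\omega$ is of order one.

\begin{Th}\label{T3}
Consider solutions of \eqref{GP}, \eqref{rest}.

{\rm(a)} There are $c,C>0$ such that, if $\alpha\le1$ and $\eps\le c\alpha^{3/4}$, then
\[
\|u\|_{H^1}\le C\eps/\sqrt\alpha\qquad\text{for }-1\le\omega\le\alpha^{-1/28}.
\]

{\rm(b)} Let $\lambda_*\in\mathcal B$. Let $\Omega>0$ be such that $f$ is orthogonal to all eigenfunctions of $L$ with eigenvalues in $(0,\Omega]$. There are $C,\eps_0>0$ such that, if $\eps<\eps_0$ and $|\lambda-\lambda_*|<\eps_0$, then $\|u\|_{H^1}\le C\eps^{1/3}$ for $-1\le\omega\le\Omega$.
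\end{Th}

In (b), any $\Omega$ below the first positive eigenvalue is allowed. If $f=\varphi$, every $\Omega$ is allowed.

\begin{proof}
Put $\beta=\sqrt\alpha$, $\mu=\eps\alpha^{-3/4}$, $\tau=\beta t$ and $y=\beta u/\eps$. Then
\[
iy'=(\beta^{-1}L-\tau)y+\mu^2|y|^2y-f,\qquad \|y(-1/\beta)\|_{H^1}\le\beta .
\]
Let $M=\|y\|_2^2$ and $H=\langle Ly,y\rangle+\frac12\mu^2\beta\|y\|_4^4$, so that $\|y\|_{H^1}^2\lesssim M+H$. The equation and \eqref{en} give
\begin{equation}\label{MH}
M'=2\Im\int fy,\qquad H'=2\Im\int(Lf)y+2\mu^2\beta\Im\int f|y|^2y .
\end{equation}
We argue for as long as $\|y\|_{H^1}\le B$, with $B\ge1$ to be chosen. The constants $C_B$ depend on $B$ and on an upper bound for $\mu$.

Let $\varphi_k$, $k\ge0$, be a real orthonormal eigenbasis of $L$, with increasing eigenvalues $\nu_k$, and put $\tau_k=\nu_k/\beta$. Denote by $y_k,f_k,N_k$ the coefficients of $y,f,|y|^2y$. Then
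\begin{equation}\label{yk}
iy_k'=(\tau_k-\tau)y_k+\mu^2N_k-f_k .
\end{equation}

We claim that, for every bounded function $\chi$ on $X$ and every interval $I$ of length at most $R$, where $R\ge1$,
\begin{equation}\label{osc}
\Big|\int_I\int_X\chi|y|^2y\Big|\le C_B\|\chi\|_\infty R^{14/15}.
\end{equation}
Replace $y$ by its projection on the first $J$ eigenfunctions. By Weyl's law $\nu_J\asymp J^{2/3}$, so the error is at most $C_B\|\chi\|_\infty RJ^{-1/3}$. What remains is a sum of $J^3$ integrals $\int_Iy_j\bar y_ky_l$, with coefficients $\cO(\|\chi\|_\infty J^{2/3})$.

By \eqref{yk}, the functions $e^{-i(\tau-\tau_k)^2/2}y_k$ and their derivatives are bounded by $C_B$. So each of these integrals has the form $\int_Ie^{i(\tau-\tau_*)^2/2}A(\tau)\,d\tau$, with $\tau_*$ real and $|A|+|A'|\le C_B$. Integration by parts in the region $|\tau-\tau_*|\ge1$ bounds it by $C_B\log(2+R)$. The choice $J=\lceil R^{1/5}\rceil$ proves \eqref{osc}.

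Next, \eqref{yk} gives $(\tau_k-\tau)\Im y_k=\Re y_k'-\mu^2\Im N_k$. Divide by $\tau_k-\tau$ and integrate by parts. For the primitive of $N_k$ that vanishes at the end of $I$ nearest to $\tau_k$, use \eqref{osc}. For every interval $I$ at distance at least $T\ge1$ from $\tau_k$, we obtain
\begin{equation}\label{tail}
\Big|\int_I\Im y_k\,d\tau\Big|\le\frac{CB}T+C_B\mu^2\|\varphi_k\|_\infty T^{-1/15}.
\end{equation}
Since $f$ is smooth, the series $\sum(1+\nu_k)|f_k|(1+\|\varphi_k\|_\infty)$ converges. So \eqref{tail} can be summed in \eqref{MH}.

(a) Let $\mu\le1$. The interval of $\tau$ has length at most $2\beta^{-15/14}$. Use \eqref{tail} with $T=1$, the bound $|y_k|\le B$ for $|\tau-\tau_k|\le1$, and \eqref{osc} for the last term of \eqref{MH}. This gives $M+H\le CB+C_B\mu^2$. If $B$ is large and then $\mu$ is small, it follows that $\|y\|_{H^1}\le B/2$. By continuity, the assumed bound holds on the whole interval.

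(b) If $k\ge1$ and $f_k\ne0$, the distance from $\tau_k$ to $[-1/\beta,\Omega/\beta]$ is at least a constant times $1/\beta$. Also $\nu_0=0$. So \eqref{MH}, \eqref{osc} and \eqref{tail} give $H\le C_B\beta^{1/15}$. They also show that $M$ changes by at most $C_B(T^{-1/15}+\beta^{1/15})$ on each side of the interval $|\tau|\le T$.

On that interval we have $s=\sqrt\lambda\,\tau$ and $y=\sqrt\lambda\,\eps^{-1/3}u$. By Lemma~\ref{Lin}, for small $\eps_0$,
\[
M\le M_*:=\lambda_*m_0\sup|\Psi_{\lambda_*}|^2+1\qquad\text{when }|\tau|\le T .
\]
Choose $B$ so that $M+H\le M_*+1$ implies $\|y\|_{H^1}\le B/2$. Then choose $T$ large and $\eps_0$ small. The bounds above give $M+H\le M_*+1$, and continuity completes the proof.
\end{proof}

\section{Conclusion}

For the capture problem \eqref{GP}, \eqref{rest}, Theorems~\ref{T2} and~\ref{T3} locate the threshold at $\eps\asymp\alpha^{3/4}$. Above it, the solution stays close to the nonlinear ground state at all later times, in the sense of $d$, and
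\[
\int_X|u(t)|^2=\alpha t\operatorname{vol}X+\cO(t^{1/4}),\qquad t\to\infty .
\]
Below it, the solution passes through the resonance with small amplitude. For $\lambda$ near a point of $\mathcal B\cup\mathcal C$, the outcome is the one predicted by the scalar equation \eqref{model}, whatever the manifold and the potential. Theorem~\ref{T1} also shows that the stability criterion of~\cite{S18} for combined excitation remains valid for spatially dependent perturbations of finite energy.

Three limits of these results should be noted. First, capture is proved for all time, but its absence is proved only on the finite frequency ranges of Theorem~\ref{T3}. We do not exclude later growth through resonances of high modes. Second, the phase mismatch is shown to stay small and to tend to zero in the mean; we do not prove that it tends to zero pointwise in time. Third, we have not determined the sets $\mathcal B$ and $\mathcal C$, and the value $0.411$ is quoted only as a numerical result.

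\end{document}
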